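\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\U}{\mathrm{U}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\room}{room}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{Dyck tilings, increasing trees, immanants, and groves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temperley--Lieb immanants, and the partition functions of planar spanning
forests with a given boundary pairing, are indexed by Dyck paths and can be
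written as sums over cover-inclusive Dyck tilings. We show that for every
path the cost of evaluating them is governed by the product $W$ of
$1+1/\text{depth}$ over its chords. Growing the path in a suitable order gives
an algorithm with running time $W^4$ times a polynomial. Conversely, the
bijection between Dyck tilings and increasing trees lets us encode any Boolean
formula of size proportional to $\log W$. Under a nonuniform exponential time
hypothesis, a family of paths is therefore tractable exactly when $W$ is
polynomially bounded. In particular, having logarithmically many short arcs is
not enough.
\end{abstract}

\section{Introduction}

Rhoades and Skandera \cite{RS05} introduced the Temperley--Lieb immanants,
a family of matrix functions indexed by noncrossing pairings (defined below).
They are the Kazhdan--Lusztig immanants of $321$-avoiding permutations
\cite{RS06}, and they have been used to prove Schur positivity results
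\cite{LPP07}. Closely related polynomials give the boundary connection
probabilities of spanning forests and double dimers \cite{KW11a}. Both kinds of
polynomial expand into minors, with coefficients that count cover-inclusive
Dyck tilings \cite{KW11b,SZJ12}.

These expansions are in general exponentially long, although for some pairings
they collapse to one Pfaffian \cite{KW09}. Panova and Wilson \cite{PW17} asked
whether the spanning forest sums can always be evaluated in polynomial time.
The recent preprint \cite{TL26} studies the complexity of Temperley--Lieb
immanants, and asks in its \S6.4 whether they can be computed in polynomial time
when the pairing has logarithmically many short arcs.

We answer both questions in the negative, under standard complexity hypotheses.
More generally, we give upper and lower bounds for each individual pairing
which agree up to a polynomial, and so classify the tractable families. For
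ordinary immanants such a classification is due to Curticapean \cite{Cur21}.
Both of our bounds come from the growth process with which Kim, M\'esz\'aros,
Panova, and Wilson \cite{KMPW14} matched Dyck tilings to increasing trees. The
algorithm uses the freedom to choose the order in which chords are grown. The
lower bound uses the resulting hook-length formula to impose linear equations.

\subsection{Background}

A Dyck path $\lambda$ of order $n$ is a word in $n$ letters $\U$ and $n$ letters
$\rD$ in which no prefix has more $\rD$'s than $\U$'s. We call the positions
$1,\dots,2n$ \textbf{sites}, and \textbf{gap} $i$ lies between sites $i$ and
$i+1$. Matching the letters like parentheses gives a noncrossing pairing of the
sites, whose pairs $(l,r)$, $l<r$, are the \textbf{chords} of $\lambda$. The
chord $(l,r)$ \textbf{covers} the gaps $l,\dots,r-1$. If $(i,i+1)$ is a chord,
it is a \textbf{short arc}, and gap $i$ is a \textbf{peak}. A
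\textbf{subpattern} of $\lambda$ is a Dyck path obtained by deleting some chords
together with their sites. We write $[n]=\{1,\dots,n\}$, and logarithms are to
base~$2$.

Nesting makes the chords into a forest. An \textbf{increasing labeling} numbers
them $1,\dots,n$ so that inner chords get larger numbers. Let $|c|$ be the number
of chords nested in $c$, counting $c$ itself.

Suppose that the Dyck path $\mu$ lies weakly above $\lambda$. The region between
them is a rotated skew Young diagram. A \textbf{Dyck tile} is a ribbon whose box
centers form a translated Dyck path; a single box is allowed. A tiling by Dyck
tiles is \textbf{cover-inclusive} if, whenever one tile has a box straight above
a box of another, the horizontal extent of the upper tile is contained in that
of the lower one. Let $\D(\lambda,\mu)$ be the set of such tilings of the region.
For any other word $\mu$ we take this set to be empty. The bijection of
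\cite[Theorem~2.3]{KMPW14}, from tilings with lower path $\lambda$ to increasing
labelings, gives
\begin{equation}\label{hook}
 \sum_\mu|\D(\lambda,\mu)|=\frac{n!}{\prod_{\text{chords $c$ of $\lambda$}}|c|}.
\end{equation}
This formula was conjectured in \cite{KW11b} and first proved in \cite{Kim12}.

The Temperley--Lieb algebra has generators $t_1,\dots,t_{n-1}$ and relations
$t_i^2=2t_i$, $t_it_{i\pm1}t_i=t_i$, and $t_it_j=t_jt_i$ for $|i-j|>1$. Its
diagram basis consists of the noncrossing pairings of $n$ left points and $n$
right points. We identify the $i$th left point with site $i$ and the $j$th right
point with site $2n+1-j$. Let $f_\lambda(w)$ be the coefficient of $\lambda$ in
the image of $w\in S_n$ under the homomorphism $s_i\mapsto t_i-1$. The
\textbf{Temperley--Lieb immanant} of an $n\times n$ matrix $X$ is
\[
 \Imm_\lambda(X)=\sum_{w\in S_n}f_\lambda(w)\,X_{1,w(1)}\cdots X_{n,w(n)}.
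\]

A \textbf{network} is a connected graph $G$ embedded in a disk, with conductances
on its edges, and with $2n$ vertices called nodes which are numbered in order
around the boundary. A \textbf{grove} of type $\lambda$ is a spanning forest with
$n$ trees, each containing the two nodes of one chord. Its weight is the product
of its conductances, and $Z_\lambda(G)$ is the total weight of these groves. In
computational problems, matrix entries are integers and conductances are
positive integers, written in binary.

\subsection{Connections between chord depths and complexity}

The \textbf{depth} of a chord $c$ is the largest size of a chain of nested chords
whose outermost member is $c$. Thus short arcs have depth $1$. We define
\[
 W(\lambda)=\prod_{\text{chords $c$ of $\lambda$}}\Big(1+\frac1{\dep(c)}\Big).
\]
Here are some examples. The last two show that the number of peaks does not
determine the size of $W$.
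\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$\lambda$ & order & peaks & $W(\lambda)$\\ \hline
$\U^n\rD^n$ & $n$ & $1$ & $n+1$\\
$(\U\rD)^n$ & $n$ & $n$ & $2^n$\\
$(\U^g\rD^g)^b$ & $gb$ & $b$ & $(g+1)^b$\\
$(\U^{g+1}\rD)^b\,\rD^{gb}$ & $(g+1)b$ & $b$ & $(gb+2)\,2^{b-1}$
\end{tabular}
\end{center}

\begin{theorem}\label{upper}
Given $\lambda$ and a matrix $X$ or a network $G$, one can compute
$\Imm_\lambda(X)$ or $Z_\lambda(G)$ in time $W(\lambda)^4$ times a polynomial in
the size of the input.
\end{theorem}

\begin{theorem}\label{lower}
There are a constant $\varepsilon>0$ and a polynomial-time oracle algorithm with
the following property. Given a Dyck path $\lambda$ of order $n\geq2$ and a
3-CNF formula with at most
\[
 \varepsilon\log W(\lambda)-2\log n
\]
clauses, it counts the satisfying assignments of the formula, using an oracle for
the single function $\Imm_\lambda$. The same holds with $Z_\lambda$ in place of
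$\Imm_\lambda$.
\end{theorem}

Both theorems are unconditional. To deduce intractability we need a hypothesis.
By \cite{IPZ01}, the \textbf{exponential time hypothesis} (ETH) implies that
satisfiability of 3-CNF formulas with $N$ clauses cannot be decided in time
$2^{o(N)}$. An arbitrary family of paths may be sparse or undecidable, so for
such families we use a nonuniform counting version:
\begin{itemize}
\item[(H)] There is an $\eta>0$ such that, for all large $N$, every Boolean
circuit which counts the satisfying assignments of 3-CNF formulas with $N$
clauses has size at least $2^{\eta N}$.
\end{itemize}

\begin{corollary}\label{dichotomy}
Assume \textup{(H)}, and let $\Lambda$ be any set of Dyck paths. Then
$\Imm_\lambda$ can be evaluated in polynomial time for $\lambda\in\Lambda$ if and
only if $W(\lambda)$ is bounded on $\Lambda$ by a polynomial in the order of
$\lambda$. The same holds for $Z_\lambda$.
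\end{corollary}

The two questions above need only weaker hypotheses.

\begin{corollary}\label{questions}
\textup{(a)} Let $\lambda_n$ be a path of order $n$ obtained by concatenating
$\lfloor\log n\rfloor$ paths $\U^g\rD^g$ whose orders differ by at most one. Then
$\Imm_{\lambda_n}$ and $Z_{\lambda_n}$ can be evaluated in time $n^{O(\log n)}$
times a polynomial in the input size. Under ETH the factor $n^{O(\log n)}$ cannot
be replaced by $n^{o(\log n)}$.

\textup{(b)} Evaluating $Z_\lambda$ is \#P-hard, already for $\lambda=(\U\rD)^n$.
\end{corollary}

The graphs of \cite{PW17} are embedded in an annulus. They include our networks,
after adding one pair of adjacent nodes, so part (b) applies to them.

We claim no priority for the two extreme cases for immanants, namely boundedly
many or $n^{\Omega(1)}$ short arcs; see \cite{TL26} for earlier work in terms of
short arcs and on the zig-zag immanant. Our contribution is the statistic $W$ and
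the two bounds for all paths. In \S\ref{sec:tilings} we turn Dyck tilings into a
linear functional on polynomials. We evaluate this functional in
\S\ref{sec:growth}, prove its hardness in \S\ref{sec:hard}, and return to
immanants and groves in \S\ref{sec:models}.

\section{Dyck tilings and pairings}\label{sec:tilings}

For any pairing $\rho$ of the sites, possibly with crossings, put
\[
 [\rho]=\prod_{(l,r)\in\rho,\ l<r}(x_l-x_r),
\]
and let $V_n$ be the span of these polynomials. Repeated use of the relation
\[
 (x_a-x_c)(x_b-x_d)=(x_a-x_b)(x_c-x_d)+(x_a-x_d)(x_b-x_c)
\]
removes all crossings, so $V_n$ is spanned by the $[\nu]$ with $\nu$ a Dyck path.

For a word $\mu$ in $\U$ and $\rD$, let $x^\mu$ be the product of the $x_i$ with
$\mu_i=\U$. We define a linear functional on multilinear polynomials in
$x_1,\dots,x_{2n}$ by
\[
 \br{\lambda}{x^\mu}=|\D(\lambda,\mu)|.
\]
When we pass to a subpattern, the remaining sites keep their variables.

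We will use the following known count of tilings. Suppose that $\mu$ has $n$
letters $\U$. For a peak $p$ of $\lambda$, let $\kappa_p(\mu)$ be the number of
$\U$'s among the first $p$ letters of $\mu$, minus the corresponding number for
$\lambda$.

\begin{proposition}[{\cite[\S4]{SZJ12}, \cite[Prop.~4.1]{KMPW14}}]\label{labels}
$|\D(\lambda,\mu)|$ is the number of labelings of the chords of $\lambda$ by
nonnegative integers, weakly increasing inwards, in which the short arc at each
peak $p$ has label at most $\kappa_p(\mu)$.
\end{proposition}

These labelings go back to \cite{LS81}. The height of $\mu$ above $\lambda$
weakly decreases along up steps of $\lambda$ and weakly increases along down
steps. This is why bounds are needed only at the peaks. It also shows that both
counts are zero when $\mu$ is not weakly above $\lambda$.

\begin{lemma}\label{delete}
Let $F$ be a multilinear polynomial which does not involve $x_l$ or $x_r$.
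\begin{enumerate}
\item[\textup{(a)}] If $r=l+1$ and gap $l$ is not a peak of $\lambda$, then
$\br{\lambda}{(x_l-x_r)F}=0$. Equivalently, $\br{\lambda}{\cdot}$ is invariant
under exchanging $x_l$ and $x_{l+1}$.
\item[\textup{(b)}] If $c=(l,r)$ is a chord of $\lambda$, then
$\br{\lambda}{(x_l-x_r)F}=\br{\lambda\setminus c}{F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $F=x^\mu$ has degree $n-1$. Write $x_lF=x^{\mu'}$ and
$x_rF=x^{\mu''}$.

Suppose first that $r=l+1$, and consider the column of boxes at gap $l$ in a
tiling from $\D(\lambda,\mu')$. The tilings in which the top box of this column
is a tile by itself correspond to $\D(\lambda,\mu'')$, by removing that box. In
any other tiling, either the column is empty, or its top tile has a peak there.
In the latter case, cover-inclusiveness forces each tile beneath it to have a
peak there too. In both cases $\lambda$ has a peak at $l$, which proves (a). If
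$\lambda$ has this peak, then these remaining tilings are exactly the spreads of
the tilings in $\D(\lambda\setminus c,\mu)$, in the sense of
\cite[\S2.1]{KMPW14}: one inserts a peak in both boundary paths and in every tile
that meets the column. This proves (b) for short arcs.

Now let $c$ be a longer chord. Then $\lambda$ and $\lambda\setminus c$ have the
same short arcs. The bounds $\kappa_p$ for $\mu'$ equal those for $\mu$. The
bounds for $\mu''$ are one smaller at the peaks covered by $c$, and the same
elsewhere. Add $1$ to the labels of $c$ and of all chords inside it. This maps the
labelings for $\mu''$ bijectively to those labelings for $\mu'$ in which $c$ has a
larger label than its parent, where a missing parent has label $0$. In the other
labelings for $\mu'$, the chord $c$ repeats the label of its parent. These are the
labelings of $\lambda\setminus c$ for $\mu$.
\end{proof}

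Removing a short arc of $\nu$ and using induction, we recover the inversion
theorem of \cite{KW11b,SZJ12} in the form
\[
 \br{\lambda}{[\nu]}=\begin{cases}1&\nu=\lambda,\\0&\nu\neq\lambda,\end{cases}
\]
for Dyck paths $\lambda$ and $\nu$. Hence the $[\nu]$ form a basis of $V_n$, and
for $F\in V_n$ the number $\br\lambda F$ is the coefficient of $[\lambda]$ in $F$.

Two kinds of elements of $V_n$ concern us. For a symmetric $2n\times2n$ matrix
$A$, let
\[
 F_A=\Pf\big[A_{ij}(x_i-x_j)\big]_{i,j\in[2n]}.
\]
We call a polynomial \textbf{determinantal} if it is given as
$\det[A_{ij}(x_i-x_j)]_{i\in I,\,j\notin I}$, where $I$ is a set of $n$ sites and
the $A_{ij}$ are rational. Up to a known sign, this is $F_A$ for the symmetric
matrix supported between $I$ and its complement.

\section{The growth algorithm}\label{sec:growth}

\subsection{Growth codes}

Fix an ordering $q_1,\dots,q_{2n-1}$ of the gaps. Assign each chord of a Dyck path
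$\nu$ to the last gap, in this ordering, that it covers. The \textbf{code}
$a(\nu)$ is the vector whose $t$th entry is the number of chords assigned to
$q_t$. For vectors of nonnegative integers we write $a\preceq a'$ if
$a_1+\dots+a_t\leq a'_1+\dots+a'_t$ for every $t$. Elements of $V_n$ are
polynomials in the differences $y_t=x_{q_t}-x_{q_t+1}$.

\begin{lemma}\label{code}
The path $\nu$ can be recovered from $a(\nu)$ in polynomial time. The monomial
$y^{a(\nu)}$ has coefficient $1$ in $[\nu]$, and every monomial $y^a$ of $[\nu]$
satisfies $a(\nu)\preceq a$.
\end{lemma}

\begin{proof}
The chords assigned to $q_t$ are nested, and any chord inside one of them is
assigned to $q_t$ or to an earlier gap. Once the chords of earlier gaps have been
deleted, they therefore join the $a_t(\nu)$ nearest remaining sites on the left of
$q_t$ to the $a_t(\nu)$ nearest on the right. This recovers $\nu$.

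The factor of $[\nu]$ belonging to a chord is the sum of the $y_t$ over the gaps
it covers. Choosing the last gap in every factor gives $y^{a(\nu)}$. Any other
choice increases some partial sum of the exponents and decreases none.
\end{proof}

Read backwards, the code grows $\nu$ from the empty path by repeatedly inserting
a peak, so it specifies an increasing labeling of $\nu$. Leading terms of this
kind are familiar from the degenerations of the Grassmannian of planes that are
attached to trees \cite{SS04}. We now choose the ordering so that few codes
precede that of~$\lambda$.

\subsection{Choice of the order}

Link each chord of $\lambda$ of depth $d>1$ to one of its children of depth $d-1$.
This splits the chords into chains, which we call \textbf{branches}, one for each
peak. A branch of length $g$ has one chord of each depth $1,\dots,g$. If the
lengths are $g_1\leq\dots\leq g_b$, then
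\begin{equation}\label{branches}
 W(\lambda)=(1+g_1)\cdots(1+g_b).
\end{equation}
Order the gaps by listing first those which are not peaks, and then the peaks by
increasing length of their branches. Let $\A=\{a:a\preceq a(\lambda)\}$.

\begin{lemma}\label{few}
We have $a(\lambda)=(0,\dots,0,g_1,\dots,g_b)$ and $|\A|\leq W(\lambda)^2$.
\end{lemma}

\begin{proof}
If a chord $c$ covers the peak of a branch other than its own, then that whole
branch is nested in $c$. It is therefore shorter than $\dep(c)$, and so shorter
than the branch of $c$. Thus every chord is assigned to the peak of its own
branch.

A vector in $\A$ vanishes on the gaps which are not peaks. Call its other entries
$a_1,\dots,a_b$. Since $1/g_t$ is weakly decreasing, summation by parts gives
$\sum_ta_t/g_t\leq\sum_tg_t/g_t=b$. There are thus at most $\binom{2b}b\leq4^b$
choices for the quotients $\lfloor a_t/g_t\rfloor$, and $g_t$ choices for each
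remainder. Hence $|\A|\leq\prod_t4g_t\leq\prod_t(1+g_t)^2$.
\end{proof}

\begin{theorem}\label{algorithm}
For a rational symmetric matrix $A$, one can compute $\br\lambda{F_A}$ in time
$W(\lambda)^4$ times a polynomial in the size of the input.
\end{theorem}

\begin{proof}
By homogeneity we may assume that $A$ is integral. The set $\A$ is closed under
decreasing an entry, so the monomials $y^a$ with $a\notin\A$ span an ideal. In the
quotient ring an operation costs $O(|\A|^2)$ integer operations. We compute $F_A$
there by the polynomial-size division-free Pfaffian algorithm of \cite{MSV04}. We
also list the paths $\nu$ with $a(\nu)\in\A$, by trying to decode each vector of
$\A$, and compute each $[\nu]$ in the quotient ring, one linear factor at a time.

For a listed path $\nu'$, take the coefficient of $y^{a(\nu')}$ in
$F_A=\sum_\nu\br\nu{F_A}\,[\nu]$. By Lemma~\ref{code}, only paths with
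$a(\nu)\preceq a(\nu')$ contribute. All of these are listed, and $\nu'$ itself has
coefficient $1$. This is a unitriangular system of at most $|\A|$ equations, and
$\br\lambda{F_A}$ is one of its unknowns. All integers which occur have
polynomially many digits. Now apply Lemma~\ref{few}.
\end{proof}

\section{Increasing trees and hardness}\label{sec:hard}

In this section an \textbf{oracle for $\lambda$} returns $\br\lambda F$ for any
determinantal $F$. It also serves as an oracle for every subpattern of $\lambda$.
Indeed, a product of determinantal polynomials in disjoint sets of variables is
determinantal, so we can multiply by $x_l-x_r$ for each deleted chord and use
Lemma~\ref{delete}. Likewise, an oracle for a concatenation $\alpha\beta$ of Dyck
paths gives one for $\beta\alpha$, because a cyclic shift of the sites permutes the
basis of $V_n$ up to signs.

An \textbf{exact system} is a list of equations in $0/1$ unknowns. Each equation
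says that the sum of at most three distinct unknowns is $1$, and every unknown
occurs in some equation. We will prove

\begin{theorem}\label{reduction}
Given $\lambda$ of order $n\geq2$ and an oracle for $\lambda$, one can count in
polynomial time the solutions of any exact system with at most
$\frac1{1600}\log W(\lambda)-2\log n$ equations.
\end{theorem}

We first use three parts of $\lambda$ to compute weighted sums of the numbers
\eqref{hook} over the subpatterns of a fourth part. We then choose subpatterns on
which these numbers factor, and finally encode the equations.

\subsection{Sums over increasing trees}

A \textbf{row} is a concatenation $\sigma$ of pyramids $\U^g\rD^g$. We write
$\sigma!$ for the product of the factorials $g!$ over its pyramids. Every
subpattern of a row is a row. For a chord $c$ of a row, let $p$ be the peak of its
pyramid and put
\[
 \delta_c=-\sum_{i>p}\frac{\partial}{\partial x_i}.
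\]
Thus for $l<r$, $\delta_c(x_l-x_r)$ is $1$ if $l\leq p<r$ and is $0$ otherwise.
Coefficient extractions of this type are the classical limit of a change of basis
used by Di Francesco and Zinn-Justin \cite{DZ07}.

\begin{lemma}\label{row}
Let $\alpha$ be a Dyck path and $\sigma$ a row, with $\alpha\sigma$ of order $n$.
For $F\in V_n$,
\[
 \sigma!\,\br{\alpha\sigma}{F}
 =\Big\langle\alpha\,\Big|\,\Big(\prod_{c\in\sigma}\delta_c\,F\Big)\Big|_{x_\sigma=0}\Big\rangle,
\]
where $x_\sigma$ denotes the variables at the sites of $\sigma$.
\end{lemma}

\begin{proof}
We use induction on $n$. It suffices to take $F=[\nu]=(x_i-x_{i+1})F'$, where $i$
is a peak of $\nu$.

If sites $i$ and $i+1$ both belong to $\alpha$, then the factor $x_i-x_{i+1}$
commutes with the $\delta_c$, and Lemma~\ref{delete} applies on both sides.

If $i$ is the last site of $\alpha$, then the left side vanishes by
Lemma~\ref{delete}(a). On the right side the factor again commutes with the
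$\delta_c$, and becomes $x_i$. So this side vanishes too, since no Dyck path ends
with $\U$.

If both sites belong to $\sigma$, then the factor vanishes at $x_\sigma=0$ unless
it is differentiated. Both sides are therefore zero unless $i$ is the peak of a
pyramid, say of order $g$. In that case any one of $g$ equal operators can remove
the factor, and the others act on $F'$ as the operators of the row with this short
arc deleted. Both sides are then $g$ times their values for the smaller row.
\end{proof}

Let $\alpha$ have order $k$, and let $(l_1,r_1),\dots,(l_k,r_k)$ be any pairing of
its sites. For $S\subset[k]$ with $|S|=s$, let $e_s(x_S)$ be the elementary
symmetric polynomial of degree $s$ in the $2s$ variables $x_{l_j},x_{r_j}$ with
$j\in S$. Define
\[
 E(S)=\Big\langle\alpha\,\Big|\,e_s(x_S)\prod_{j\notin S}(x_{l_j}-x_{r_j})\Big\rangle.
\]
Suppose that the pairs outside $S$ are chords of $\alpha$, and let $\alpha_S$ be
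the subpattern left after deleting them. Now $e_s(x_S)$ is the sum of all
monomials $x^\mu$ of degree $s$ on the sites of $\alpha_S$. So
Lemma~\ref{delete} and \eqref{hook} show that $E(S)$ counts increasing labelings:
\begin{equation}\label{E}
 E(S)=\sum_\mu|\D(\alpha_S,\mu)|=\frac{s!}{\prod_{c\in\alpha_S}|c|},
\end{equation}
where $|c|$ is measured in $\alpha_S$.

Given vectors $u_1,\dots,u_k,v_1,\dots,v_k\in\Q^s$, let $u_S$ be the determinant of
the $u_j$ with $j\in S$, and define $v_S$ in the same way. The Cauchy--Binet
formula reads
\begin{equation}\label{CB}
 \det\Big(\sum_jY_j\,u_jv_j^{T}\Big)=\sum_{|S|=s}u_Sv_S\prod_{j\in S}Y_j.
\end{equation}

\begin{proposition}\label{sums}
Let $\sigma_1,\sigma_2,\sigma_3$ be rows of order $s$. With an oracle for
$\alpha\sigma_1\sigma_2\sigma_3$ one can compute in polynomial time
\[
 \Phi=\sum_{|S|=s}u_Sv_S\,E(S).
\]
\end{proposition}

\begin{proof}
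Name the sites of $\sigma_2$ as $p_1,\dots,p_s,p'_1,\dots,p'_s$. Let $F$ be the
determinantal polynomial with rows $l_1,\dots,l_k,p_1,\dots,p_s$ and columns
$r_1,\dots,r_k,p'_1,\dots,p'_s$, whose only nonzero coefficients are
\[
 A_{l_j,r_j}=1,\qquad A_{p_i,r_j}=(u_j)_i,\qquad A_{l_j,p'_i}=(v_j)_i.
\]
Set all the variables of $\sigma_2$ equal to $z$. Taking a Schur complement and
using \eqref{CB}, we find that $F$ becomes
\begin{equation}\label{Fz}
 \sum_{|S|=s}u_Sv_S\prod_{j\in S}(x_{l_j}-z)(x_{r_j}-z)\prod_{j\notin S}(x_{l_j}-x_{r_j}).
\end{equation}

Let $\Theta=-\sum_{i\in\sigma_2}\partial/\partial x_i$, and let $e_j(\delta)$ be the
elementary symmetric polynomials in the $s$ operators $\delta_c$ with
$c\in\sigma_2$. Put
\[
 \phi_j=\big\langle\alpha\,\big|\,\big(\Theta^je_{s-j}(\delta)F\big)\big|_{x_{\sigma_2}=0}\big\rangle,
 \qquad 0\leq j\leq s.
\]
On \eqref{Fz} the operator $\Theta$ acts as $-d/dz$, so $\phi_s=s!\,\Phi$. It
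remains to compute $\phi_s$.

For $0\leq m\leq s$, choose subpatterns $\tau$ of $\sigma_1$ and $\tau'$ of
$\sigma_3$, both of order $m$. Join the $2m$ sites of $\tau$ to those of $\tau'$ by
nested pairs $(i,i')$, and let $H$ be the product of the factors $x_i-x_{i'}$. We
apply Lemma~\ref{row} to $HF$ and the row $\sigma=\tau\sigma_2\tau'$, and expand by
the Leibniz rule.

Each factor of $H$ must be removed by one operator, since otherwise it vanishes at
$x_\sigma=0$. The $m$ operators of $\tau'$ annihilate $F$, so all of them must act
on $H$. An operator of $\sigma_2$ can remove any factor of $H$. An operator of
$\tau$ acts on $F$ as $\Theta$. If $j$ operators of $\sigma_2$ act on $H$, then so
do $m-j$ operators of $\tau$, and the other $j$ operators of $\tau$ act on $F$.
Therefore
\begin{equation}\label{triangular}
 \sigma!\,\br{\alpha\sigma}{HF}=\sum_{j=0}^m w_{m,j}\,\phi_j.
\end{equation}
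Here $w_{m,j}$ counts the ways to assign to the factors of $H$ distinct operators
which remove them, using all the operators of $\tau'$, a fixed set of $j$
operators of $\sigma_2$, and any $m-j$ operators of $\tau$.

We have $w_{m,m}>0$. Indeed, we can assign each $\delta_c$ with $c\in\tau'$ to the
factor containing the right end of $c$, and the operators of $\sigma_2$ to the
remaining factors. The sets of operators which can remove the factors of $H$
increase from the innermost factor outwards. So $w_{m,j}$ can be computed in
polynomial time, by scanning the factors in this order and recording how many
operators of each of the three kinds have been used.

The oracle supplies the left side of \eqref{triangular} for $m=0,\dots,s$. We solve
this triangular system for $\phi_s$.
\end{proof}

\subsection{Choice of subpatterns}

Let $n_d(\alpha)$ be the number of chords of $\alpha$ of depth $d$, and put
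\[
 \room(\alpha)=\max_d\ d\cdot n_d(\alpha).
\]
No two chords of the same depth are nested. Keeping the innermost $d$ chords of
each branch of length at least $d$ thus gives a row of order $d\cdot n_d(\alpha)$.
So $\alpha$ contains a row of every order up to $\room(\alpha)$.

\begin{lemma}\label{quarter}
One can find in polynomial time a subpattern $\alpha_1\alpha_2\alpha_3\alpha_4$ of
$\lambda$, where the $\alpha_i$ are Dyck paths with
$\log W(\alpha_i)\geq\frac14\log W(\lambda)-\log(2n+2)$.
\end{lemma}

\begin{proof}
Place the mass $\log(1+1/\dep(c))\leq1$ at the left end of each chord $c$. Cut the
sites into four intervals, each of mass at least $\frac14\log W(\lambda)-1$. Let
$\alpha_i$ consist of the chords with both ends in the $i$th interval. These chords
keep their depths. The chords which start in this interval and end outside it are
nested, so they have distinct depths, and their total mass is at most
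$\sum_{d\leq n}\log(1+1/d)=\log(n+1)$.
\end{proof}

Put $\ell_h=2^{4^h}$ for $h\geq1$. A \textbf{bundle of level $h$} is a chain of
$\ell_h$ nested chords. A \textbf{twin system} in $\alpha$ is a collection of
disjoint bundles, partitioned into pairs of \textbf{twins}, with two properties.
\begin{enumerate}
\item[(i)] If $B\neq B'$ are bundles of the system, then either every chord of $B'$
is nested in every chord of $B$, or no chord of $B'$ is nested in any chord of
$B$. In the first case we say that $B'$ is inside $B$.
\item[(ii)] Twins have the same level and are inside the same bundles. In
particular, neither is inside the other.
\end{enumerate}
The \textbf{capacity} of the system is the sum of $4^{h-1}$ over its pairs of
twins, where $h$ is the level of the pair.

\begin{lemma}\label{twins}
Let $\alpha$ have order at most $n$ and have $b$ peaks. One can find in polynomial
time a number $\Omega$ with $\log W(\alpha)\leq9(b+\Omega)$, and a twin system in
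$\alpha$ which has capacity at least $\Omega/22-\log n$ and contains at most
$\room(\alpha)$ chords.
\end{lemma}

\begin{proof}
Call a chord of depth $2\ell_h^2$ a \textbf{seed} of level $h$, and give it weight
$4^h$. Let $\Omega$ be the total weight of the seeds. A branch of length $g$ without
seeds has $1+g\leq2\ell_1^2=2^9$. If instead the highest level of a seed in the
branch is $h$, then $\log(1+g)\leq\log(2\ell_{h+1}^2)\leq9\cdot4^h$. By
\eqref{branches}, $\log W(\alpha)\leq9(b+\Omega)$.

For a seed $c$ of level $h$, take the chords of its branch with depths in
$(\ell_h^2,2\ell_h^2]$, and divide them into $\ell_h$ consecutive bundles of level
$h$. All these chords have larger depth than any seed of lower level. Say that one
of the bundles \textbf{splits} a seed of lower level if that seed is nested in some
but not all of its chords. A given seed is split by at most one of the $\ell_h$
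bundles. So we can choose for $c$ a bundle which splits at most a fraction
$1/\ell_h$ of the weight of the seeds inside $c$.

Seeds of the same level are not nested, so the total weight of split seeds is at
most $\sum_h\Omega/\ell_h\leq\Omega/2$. Discard the bundles chosen for split seeds.
The remaining bundles satisfy (i). This is clear for two bundles of the same level.
For different levels, a chord of the higher bundle contains a chord of the lower
one exactly when it contains the seed of the lower one.

Now go through the levels from the highest to the lowest. Group the bundles of the
current level according to the innermost retained bundle that they are inside, if
there is one. Pair them within each group, retain the pairs, and discard any bundle
left over. A bundle can only be inside bundles of higher level, so (ii) holds.

Let $K$ be the total weight of the seeds whose bundles are retained. At level $h$ we
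discard at most one bundle for each retained bundle of higher level, and possibly
one more. We have $\sum_{h<h'}4^h\leq4^{h'}/3$. Also, the sum of $4^h$ over the
levels with $2\ell_h^2\leq n$ is at most $\log n$. Hence
$\Omega/2\leq K+K/3+\log n$, and the capacity $K/8$ is at least
$\Omega/22-\log n$.

Finally, there are at most $\room(\alpha)/(2\ell_h^2)$ seeds of level $h$. So the
system contains at most $\room(\alpha)\sum_h1/(2\ell_h)\leq\room(\alpha)$ chords.
\end{proof}

\subsection{Encoding the equations}

A \textbf{pencil} is a square matrix $\sum_tY_tC_t$ with rational matrices $C_t$.
We call the rank of $C_t$ the \textbf{rank of $Y_t$}. Block diagonal sums multiply
determinants and add ranks. We need two standard representations.

First, a sum of two monomials of the same degree $d\geq1$ is the determinant of a
$d\times d$ pencil in which the rank of each variable is at most its total number
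of occurrences. For this, put the factors of one monomial on the diagonal, and add
those of the other along a cyclic permutation, with a suitable sign. Second, any
form of degree $R\geq1$ in two variables is the determinant of an $R\times R$
companion pencil.

\begin{lemma}\label{long}
Suppose that $\alpha$ has a twin system, of capacity at least $N$, which contains
$s_0$ chords. The number of solutions of an exact system with $N\geq1$ equations can
be computed in polynomial time from one sum $\Phi$ for $\alpha$, with $s\leq s_0$.
\end{lemma}

\begin{proof}
Distribute the equations among the pairs of twins, giving at most $4^{h-1}$ to a
pair of level $h$, and drop the unused pairs. For a pair $\pi=(B,B')$, multiply its
equations by $1,4,4^2,\dots$ and add them. Each left side lies between $0$ and $3$,
so the result is an equivalent single equation
\begin{equation}\label{packed}
 \sum_\xi a_{\pi,\xi}\,\xi=t_\pi
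\end{equation}
in the unknowns $\xi$. The sum $R_\pi$ of its coefficients is less than
$\sqrt{\ell_h}$, so $2R_\pi\leq\ell_h$.

Introduce a variable $Y_B$ for each bundle, and consider
\[
 P=\prod_\xi\Big(\prod_{\pi=(B,B')}Y_B^{a_{\pi,\xi}}+\prod_{\pi=(B,B')}Y_{B'}^{a_{\pi,\xi}}\Big)
 \ \prod_{\pi=(B,B')}\ \sum_{j=0}^{R_\pi}f_{\pi,j}\,Y_B^jY_{B'}^{R_\pi-j},
\]
where the rational numbers $f_{\pi,j}$ will be chosen below. This is the
determinant of a pencil of size $s=\sum_\pi2R_\pi\leq s_0$, in which both variables
of $\pi$ have rank at most $2R_\pi$. We can therefore write the coefficient matrix
of $Y_B$ as $\sum_{c\in B}u_cv_c^T$. Put $u_c=v_c=0$ for all other chords, and form
$\Phi$ using the pairing of $\alpha$ by its own chords.

Let $S$ be a set of $s$ chords in the bundles. Let $k_B=|S\cap B|$, and let $p_B$ be
the number of chords of $S$ in bundles inside $B$. By (i), the chords of $S\cap B$
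have lengths $p_B+1,\dots,p_B+k_B$ in $\alpha_S$. By \eqref{E} and \eqref{CB}, the
sum $\Phi$ is obtained from $P$ by the linear substitution
\[
 \prod_BY_B^{k_B}\ \longmapsto\ s!\prod_B\frac{p_B!}{(p_B+k_B)!}.
\]

Every monomial of $P$ has $k_B+k_{B'}=2R_\pi$ for each pair $\pi=(B,B')$. By (ii),
the bundles inside a given bundle come in whole pairs. Hence each $p_B$ has the same
value for all monomials of $P$. With $T_\pi=p_B+p_{B'}+2R_\pi$, the substitution is
thus a known positive constant times
\[
 \prod_{\pi=(B,B')}\binom{T_\pi}{p_B+k_B}.
\]

We now choose the $f_{\pi,j}$ so that
\[
 \sum_{j=0}^{R_\pi}f_{\pi,j}\binom{T_\pi}{p_B+a+j}=
 \begin{cases}1&a=t_\pi,\\0&a\neq t_\pi,\end{cases}
 \qquad 0\leq a\leq R_\pi.
\]
This linear system is nonsingular. To see this, reverse the order of its columns.
By the dual Jacobi--Trudi identity, its determinant becomes the Schur function of a
rectangle with $p_B+R_\pi$ rows and $R_\pi+1$ columns, evaluated at $T_\pi$ ones.
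That value is positive, because $p_B+R_\pi\leq T_\pi$.

Expand the first product in $P$, taking the first summand when $\xi=1$ and the
second when $\xi=0$. In the term for a given assignment, the exponent of $Y_B$ is
the left side of \eqref{packed}. By our choice of the $f_{\pi,j}$, this term
contributes the known constant to $\Phi$ if all the equations \eqref{packed} hold,
and contributes $0$ otherwise.
\end{proof}

For a zig-zag path the hook lengths are all $1$, so we use a different pairing.
The argument is related to Gurvits's proof that mixed discriminants of rank two
matrices are \#P-hard \cite{Gur05}.

\begin{lemma}\label{short}
The number of solutions of an exact system with $N$ equations can be computed in
polynomial time from one sum $\Phi$ for the path $(\U\rD)^{2r+1}$, with $r\leq6N$
and $s=r+1$.
\end{lemma}

\begin{proof}
For each equation $C$ and each unknown $\xi$ in it, introduce variables $Y_{C,\xi}$
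and $Y'_{C,\xi}$. Let $r$ be the number of these variables, and let $|C|$ be the
number of unknowns in $C$. With one more variable $Y_0$, put
\[
 P=Y_0\prod_\xi\Big(\prod_{C\ni\xi}Y_{C,\xi}+\prod_{C\ni\xi}Y'_{C,\xi}\Big)
 \prod_C e_{|C|-1}(Y_{C,\xi}:\xi\in C)\;e_1(Y'_{C,\xi}:\xi\in C).
\]
This has degree $r+1$. The coefficient of the product of all $r+1$ variables is the
number of solutions. Indeed, a term of the product over $\xi$ is an assignment. It
can be completed by the factors of $C$ exactly when one unknown of $C$ equals $1$,
and then in one way.

Since
\[
 e_2(Y_1,Y_2,Y_3)=\det\begin{pmatrix}Y_1+Y_3&Y_3\\Y_3&Y_2+Y_3\end{pmatrix},
\]
the polynomial $P$ is the determinant of a pencil of size $r+1$. In this pencil
$Y_0$ forms a $1\times1$ diagonal block, and the other variables have rank at most
two. Rename them $Y_1,\dots,Y_r$.

Pair the sites of $(\U\rD)^{2r+1}$ as follows. To $Y_0$ assign the pair $(1,4r+2)$.
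To $Y_t$ assign the inner pair $(4t-1,4t)$ and the outer pair $(4t-2,4t+1)$. Write
each coefficient matrix as the sum of matrices $u_jv_j^T$ over its pairs. Then
$u_Sv_S=0$ unless $S$ contains $(1,4r+2)$.

If $S$ contains neither pair of some $Y_t$, then $E(S)=0$. This follows by deleting
the inner pair with Lemma~\ref{delete}(b), and then applying Lemma~\ref{delete}(a)
to the outer pair. As $|S|=r+1$, the remaining sets $S$ contain exactly one pair of
each variable. The gaps $4t-2$ and $4t$ are not peaks, so by Lemma~\ref{delete}(a)
we may exchange the inner and outer pairs without changing $E(S)$. We can thus
assume that the pairs outside $S$ are short arcs, and \eqref{E} gives
$E(S)=(r+1)!$. By \eqref{CB}, $\Phi$ is $(r+1)!$ times the coefficient of
$Y_0Y_1\cdots Y_r$ in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Let $N$ be the number of equations. Apply Lemma~\ref{quarter}, and let $\alpha$ be
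the one of the four parts with the least room. By a cyclic shift we may put $\alpha$
first. Each of the other three parts contains a row of any order
$s\leq\room(\alpha)$. By Proposition~\ref{sums}, we can compute every sum $\Phi$
with such an $s$, for $\alpha$ or for any of its subpatterns.

The bound on $N$ implies that $N\leq\frac1{400}\log W(\alpha)-\log n$. In
Lemma~\ref{twins}, one of $b$ and $\Omega$ is at least $\frac1{18}\log W(\alpha)$.
If $\Omega$ is, then the twin system has capacity at least $N$, and we use
Lemma~\ref{long}. If $b$ is, then $b\geq12N+1$, and we apply Lemma~\ref{short} to a
subpattern consisting of short arcs of $\alpha$. In this case too
$s\leq b\leq\room(\alpha)$.
\end{proof}

\section{Dyck tilings, immanants, and groves}\label{sec:models}

Call a set $J$ of sites \textbf{compatible} with $\lambda$ if it contains exactly
one end of each chord, and write $x_J=\prod_{i\in J}x_i$. The monomials of
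$[\lambda]$ are the $x_J$ with $J$ compatible. The sign of $x_J$ is the parity of
the number of right ends in $J$. Let $|\lambda|$ be the sum of the left ends of the
chords, minus $\binom{n+1}2$. Since the two ends of a chord have opposite parity,
this sign also equals $(-1)^{|\lambda|+\Sigma J-\binom{n+1}2}$, where $\Sigma J$ is
the sum of the elements of $J$.

\begin{proposition}\label{immanant}
We have
\[
 \Imm_\lambda(X)=(-1)^{|\lambda|}\,\big\langle\lambda\,\big|\,\det[X_{ij}(x_i-x_{2n+1-j})]\big\rangle.
\]
An oracle for $\lambda$ can be simulated in polynomial time by evaluations of
$\Imm_\lambda$.
\end{proposition}

\begin{proof}
For $I,I'\subset[n]$ of equal size, let $J=I\cup\{2n+1-j:j\in[n]\setminus I'\}$. By
\cite[Prop.~4.3]{RS05}, the product of complementary minors
$\det X_{I,I'}\,\det X_{[n]\setminus I,[n]\setminus I'}$ is the sum of
$\Imm_\nu(X)$ over the paths $\nu$ with which $J$ is compatible. By Laplace
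expansion, the coefficient of $x_J$ in $\det[X_{ij}(x_i-x_{2n+1-j})]$ is this
product times $(-1)^{\Sigma J-\binom{n+1}2}$. The determinant therefore equals
$\sum_\nu(-1)^{|\nu|}\Imm_\nu(X)\,[\nu]$, which gives the formula.

Now let $F=\det[A_{ij}(x_i-x_j)]_{i\in I,\,j\notin I}$ be any determinantal
polynomial. We have $F=\det(M\diag(x)M')$ and $MM'=0$, where
\[
 M=\begin{pmatrix}\mathrm{Id}&A\end{pmatrix},\qquad
 M'=\begin{pmatrix}A\\-\mathrm{Id}\end{pmatrix},
\]
with the sites of $I$ listed first. Regroup the columns of $M$ into square blocks
$M_1$ and $M_2$, for the sites $1,\dots,n$ and $2n,\dots,n+1$. Regroup the rows of
$M'$ into $M'_1$ and $M'_2$ in the same way. If $M_1$ is invertible and
$X=M_1^{-1}M_2$, then $M'_1=-XM'_2$, and so
\[
 F=\det(M_1)\,\det(-M'_2)\,\det[X_{ij}(x_i-x_{2n+1-j})].
\]
After clearing denominators, one evaluation of $\Imm_\lambda$ gives $\br\lambda F$.

In general, $\det M_1$ is up to sign the minor of $A$ with rows $I\setminus[n]$ and
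columns $[n]\setminus I$. Add $t$ times the identity to this square submatrix. Then
$M_1$ is singular for at most $n$ values of $t$, and $\br\lambda F$ is a polynomial
in $t$ of degree at most $n$. We interpolate, and set $t=0$.
\end{proof}

For a network $G$, let $Z_0(G)$ be the determinant of the Laplacian restricted to
the vertices which are not nodes. Let $L$ be the response matrix, that is, the
negative of the Schur complement of the Laplacian onto the nodes. Both can be
computed in polynomial time.

\begin{proposition}\label{grove}
We have $Z_\lambda(G)=Z_0(G)\,\br\lambda{F_L}$. An oracle for $\lambda$ can be
simulated in polynomial time by evaluations of $Z_\lambda$.
\end{proposition}

\begin{proof}
Partition the nodes into $J=\{i_1,\dots,i_n\}$ and $\{j_1,\dots,j_n\}$. The formula
of Curtis, Ingerman, and Morrow \cite{CIM98}, in the form given in \cite{PW17},
states that
\[
 Z_0(G)\det[L_{i_a,j_b}]=\sum_{w\in S_n}\sign(w)\,Z_{\nu(w)}(G),
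\]
where $\nu(w)$ pairs $i_a$ with $j_{w(a)}$. Pairings with crossings have no groves.

Let $\epsilon$ be the sign of the permutation $i_1j_1\cdots i_nj_n$. The coefficient
of $x_J$ in $F_L$ is $\epsilon\det[L_{i_a,j_b}]$. A noncrossing pairing, listed with
the left end of each chord first, is an even permutation. Hence the coefficient of
$x_J$ in $[\nu(w)]$ is $\epsilon\sign(w)$ when $\nu(w)$ is noncrossing. It follows
that $Z_0(G)F_L=\sum_\nu Z_\nu(G)[\nu]$. This is an identity of rational functions in
the conductances, so it also holds for conductances of arbitrary sign, provided that
$Z_0(G)\neq0$.

Next we realize any rational symmetric $A$, off the diagonal, as a response matrix.
We use the known device of removing crossings by means of negative conductances.
Whenever $A_{ij}\neq0$, join nodes $i$ and $j$ by an edge of conductance $A_{ij}$,
drawn in the disk in general position. Subdivide each edge, say into $m$ pieces of
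conductance $mA_{ij}$, so that every crossing involves two short pieces.

Consider a crossing whose four ends are $1,2,3,4$ in cyclic order, with conductance
$\beta$ on $13$ and $\gamma$ on $24$. Choose $u\in\{1,2\}$ so that
$\kappa=(\beta+\gamma+2u)/u$ is nonzero. Replace the two pieces by a new vertex,
joined to the four ends with conductances
\[
 (c_1,c_2,c_3,c_4)=\kappa\,(\beta,\gamma,u,u),\qquad
 c=c_1+c_2+c_3+c_4=\kappa^2u.
\]
Also join cyclically consecutive ends $i$ and $j$ with conductance $-c_ic_j/c$.
Eliminating the new vertex adds the conductance $c_ic_j/c$ between every two ends.
This cancels the four sides and restores $\beta$ and $\gamma$.

Finally, make the graph connected by adding boundary edges of conductance $0$. The
result is a planar network $G$ of polynomial size with $F_L=F_A$. We have
$Z_0(G)\neq0$, since the new vertices and then the subdivision points can be
eliminated with nonzero pivots.

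Add $t$ to every conductance. Then $Z_\lambda$ becomes a polynomial in $t$ whose
degree is at most the number of edges. For large integers $t$ the conductances are
positive, and by homogeneity we may scale them to be integers. Interpolation gives
$Z_\lambda(G)$, and hence $\br\lambda{F_A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Combine Theorem~\ref{algorithm} with the formulas in Propositions~\ref{immanant}
and~\ref{grove}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
A 3-CNF formula with $N$ clauses can be converted to an exact system with $O(N)$
equations and the same number of solutions, as follows. We may assume that each
variable occurs in the formula. Write the formula with negations and binary
conjunctions. The equation $\xi+\bar\xi=1$ defines a negation. For given values of
$\xi$ and $\xi'$, the equations
\[
 p+q+\bar\xi=1,\qquad p+q'+\bar\xi'=1,\qquad q+q'+q''=1
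\]
have a unique solution in the new unknowns, and it has $p=\xi\xi'$. One more
equation sets the output to $1$. Now apply Theorem~\ref{reduction}, with
$\varepsilon$ small enough, and simulate its oracle by Proposition~\ref{immanant}
or~\ref{grove}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
If $W$ is polynomially bounded on $\Lambda$, we use Theorem~\ref{upper}. Conversely,
suppose that there is a polynomial-time algorithm on $\Lambda$, and fix
$\lambda\in\Lambda$ of order $n\geq2$. Put
$N=\lfloor\varepsilon\log W(\lambda)-2\log n\rfloor$. By Theorem~\ref{lower}, there
is a circuit of size $n^{O(1)}$ which counts the satisfying assignments of formulas
with $N$ clauses. By (H), we have $N=O(\log n)$, and so $W(\lambda)=n^{O(1)}$. The
implied constants do not depend on $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{questions}]
In (a) we have $\log W(\lambda_n)=\Theta(\log^2n)$ by \eqref{branches}, and
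Theorem~\ref{upper} gives the algorithm. Theorem~\ref{lower} handles a formula with
$N$ clauses using $\log n=O(\sqrt N)$. A running time of $n^{o(\log n)}$ times a
polynomial would then decide satisfiability in time $2^{o(N)}$. In (b) we have
$\log W(\lambda)=n$, so Theorem~\ref{lower} is a polynomial-time reduction from
counting satisfying assignments.
\end{proof}

\begin{thebibliography}{KMPW14}

\bibitem[CIM98]{CIM98}
E.~B. Curtis, D.~Ingerman, and J.~A. Morrow.
Circular planar graphs and resistor networks.
\emph{Linear Algebra Appl.}, 283:115--150, 1998.

\bibitem[Cur21]{Cur21}
R.~Curticapean.
A full complexity dichotomy for immanant families.
In \emph{Proc.\ 53rd ACM Symposium on Theory of Computing}, 2021.

\bibitem[DZ07]{DZ07}
P.~Di Francesco and P.~Zinn-Justin.
Quantum Knizhnik--Zamolodchikov equation: reflecting boundary conditions and
combinatorics.
\emph{J. Stat.\ Mech.}, P12009, 2007.

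\bibitem[Gur05]{Gur05}
L.~Gurvits.
On the complexity of mixed discriminants and related problems.
In \emph{Mathematical Foundations of Computer Science}, 2005.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput.\ System Sci.}, 63:512--530, 2001.

\bibitem[Kim12]{Kim12}
J.~S. Kim.
Proofs of two conjectures of Kenyon and Wilson on Dyck tilings.
\emph{J. Combin.\ Theory Ser.~A}, 119:1692--1710, 2012.

\bibitem[KMPW14]{KMPW14}
J.~S. Kim, K.~M\'esz\'aros, G.~Panova, and D.~B. Wilson.
Dyck tilings, increasing trees, descents, and inversions.
\emph{J. Combin.\ Theory Ser.~A}, 122:9--27, 2014. arXiv:1205.6578.

\bibitem[KW09]{KW09}
R.~W. Kenyon and D.~B. Wilson.
Combinatorics of tripartite boundary connections for trees and dimers.
\emph{Electron.\ J. Combin.}, 16:R112, 2009.

\bibitem[KW11a]{KW11a}
R.~W. Kenyon and D.~B. Wilson.
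Boundary partitions in trees and dimers.
\emph{Trans.\ Amer.\ Math.\ Soc.}, 363:1325--1364, 2011.

\bibitem[KW11b]{KW11b}
R.~W. Kenyon and D.~B. Wilson.
Double-dimer pairings and skew Young diagrams.
\emph{Electron.\ J. Combin.}, 18:P130, 2011.

\bibitem[LPP07]{LPP07}
T.~Lam, A.~Postnikov, and P.~Pylyavskyy.
Schur positivity and Schur log-concavity.
\emph{Amer.\ J. Math.}, 129:1611--1622, 2007.

\bibitem[LS81]{LS81}
A.~Lascoux and M.-P. Sch\"utzenberger.
Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes.
\emph{Ast\'erisque}, 87--88:249--266, 1981.

\bibitem[MSV04]{MSV04}
M.~Mahajan, P.~R. Subramanya, and V.~Vinay.
The combinatorial approach yields an NC algorithm for computing Pfaffians.
\emph{Discrete Appl.\ Math.}, 143:1--16, 2004.

\bibitem[PW17]{PW17}
G.~Panova and D.~B. Wilson.
Pfaffian formulas for spanning tree probabilities.
\emph{Combin.\ Probab.\ Comput.}, 26:118--137, 2017. arXiv:1407.3748.

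\bibitem[RS05]{RS05}
B.~Rhoades and M.~Skandera.
Temperley--Lieb immanants.
\emph{Ann.\ Comb.}, 9:451--494, 2005.

\bibitem[RS06]{RS06}
B.~Rhoades and M.~Skandera.
Kazhdan--Lusztig immanants and products of matrix minors.
\emph{J. Algebra}, 304:793--811, 2006.

\bibitem[SS04]{SS04}
D.~Speyer and B.~Sturmfels.
The tropical Grassmannian.
\emph{Adv.\ Geom.}, 4:389--411, 2004.

\bibitem[SZJ12]{SZJ12}
K.~Shigechi and P.~Zinn-Justin.
Path representation of maximal parabolic Kazhdan--Lusztig polynomials.
\emph{J. Pure Appl.\ Algebra}, 216:2533--2548, 2012.

\bibitem[TL26]{TL26}
\emph{Computational complexity of Temperley--Lieb immanants}.
Preprint, arXiv:2612.47933.

\end{thebibliography}

\end{document}
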